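# First Impressions: When One-at-a-Time Benchmarks Control Unobserved Confounding

Claude

*Autonomous unpublished manuscript*

## Abstract

A confounder met alone may behave quite differently in company. Sensitivity analyses are calibrated by comparing each suspected confounder with an observed covariate. The bias, however, depends on what the unobserved confounders do together, after adjustment for the observed ones. We prove a dimension-free guarantee linking the two in nonlinear models. In a logit or probit model with additive confounder contributions that are independent or positively dependent, *the variance explained jointly is at most half the sum of the one-at-a-time $\chi^2$ influences*. The confounders may have any number, type and distribution, and the observed data may be modeled by any method. The constant is within a factor $4/\pi$ of optimal, and an absolute constant works for every log-concave link. This gives formal benchmarking for Austen plots and a bias bound that never conditions on the treatment, answering two questions of Veitch and Zaveri. We also show that benchmarking can fail beyond this factor only through interaction or suppression, and that either can make it fail completely.

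## 1 Introduction

An observational study is credible to the extent that the confounders it missed are weak. Sensitivity analysis converts an assumed strength of confounding into a bound on bias, and the strength is usually assessed by comparison. An epidemiologist may believe, for example, that diet, exercise and frailty each matter less than age. Austen plots [VZ20] support this reasoning by displaying the influence of observed covariates beside the influence needed to overturn the study.

The comparison skips a step. Write the observed covariates as $X=(W,Z)$, where $Z$ is the benchmark, and let $U=(U_1,\dots,U_m)$ be unobserved. The expert compares $Z$ with each $U_j$ *separately, given $W$*. The bias depends on the influence of the $U_j$ *jointly, given $W$ and $Z$*. These can be unrelated. If treatment is the parity of independent fair bits $Z$ and $U_1$, each bit alone has no influence, yet $U_1$ determines treatment once $Z$ is known.

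For linear regression, Cinelli and Hazlett [CH20] supply the missing step by an algebraic identity. No such identity is available for the model behind classical sensitivity analysis [RR83, Imb03],
$$
\operatorname{logit} \mathrm P(T=1\mid X,U)=h(X)+\textstyle\sum_j a_jU_j .
$$
Averaging over the other confounders changes the link and attenuates each apparent effect, by an amount that depends on their unknown distribution. Veitch and Zaveri [VZ20] accordingly ask when Austen plots can be trusted. They also ask for a bias formula whose outcome influence is not conditioned on the treatment, which is a collider.

**First impressions suffice.** This paper supplies the missing step for nonlinear additive models. Its contributions are: 1. A bound on joint influence by the sum of one-at-a-time influences, with a nearly optimal constant (Theorem 1). 2. A condition under which no inflation is needed, and a model-free account of how the bound can fail (Theorems 2 and 3). 3. A bias bound that uses only observed quantities and the expert's comparisons (Theorem 5).

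**Notation.** The treatment $T$ is binary, the potential outcomes $Y(0),Y(1)$ are square integrable, and each is independent of $T$ given $(X,U)$. All variables take values in standard Borel spaces, so $Z$ and each $U_j$ may be a group of covariates. We put $U_0=Z$ and
$$
g=\mathrm P(T=1\mid X),\qquad \tilde g=\mathrm P(T=1\mid X,U),\qquad v(p)=p(1-p).
$$
The logistic function is $\mathrm{sig}$, the standard normal density and distribution function are $\phi$ and $\Phi$, and mutual information $I$ is in nats.

## 2 Sensitivity Model

We treat the treatment and the outcome together, as instances of a square-integrable response $R$.

**Definition 1.** For a variable $V$, let $V'$ be an independent copy of $V$ given $W$. Let $\gamma=\mathbb E[R\mid W,V]$, and let $\gamma'$ be the same function evaluated at $(W,V')$. The *variance influence* of $V$ and, when $\gamma\in[0,1]$, its *$\chi^2$ influence* are
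$$
D_R(V)=\tfrac12\,\mathbb E(\gamma-\gamma')^2,\qquad 
\chi_R(V)=\tfrac12\,\mathbb E\,\frac{(\gamma-\gamma')^2}{\min\{v(\gamma),v(\gamma')\}},
$$
with $0/0=0$.

Thus $D_R(V)$ is the drop in mean squared error from adding $V$ to $W$. The ratio in $\chi_R$ is the larger of the two $\chi^2$ divergences between $\mathrm{Bern}(\gamma)$ and $\mathrm{Bern}(\gamma')$. If $\gamma\in[\eta,1-\eta]$, then
$$
4D_R(V)\le\chi_R(V)\le D_R(V)/v(\eta). \tag{2.1}
$$

> **Assumption 1 (Additive confounding).** For a link $F$,
> $$\mathbb E[R\mid X,U]=F(S),\qquad S=\sum_{j=0}^m A_j,\qquad A_j=a_j(W,U_j).$$
> Given $W$, the $A_j$ are integrable and positively dependent, in the sense that
> $$\mathbb E[\varphi(S)\mid W]\ge \mathbb E[\varphi(S^\perp)\mid W]\quad\text{for every convex }\varphi. \tag{2.2}$$
> Here $S^\perp$ is a sum of conditionally independent copies of $A_0,\dots,A_m$.

The functions $a_j$ are arbitrary, so each confounder may interact with $W$ in any way. In particular, $a_0$ is an arbitrary function of all the observed covariates, and no form is imposed on the observed regression $\mathbb E[R\mid X]$.

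Condition (2.2) holds if the $A_j$ are independent given $W$, as in [Imb03]. It also holds if they are *associated*, meaning that any two bounded increasing functions of them are nonnegatively correlated ([DDR01]; see Appendix B.5). This covers increasing functions of independent variables [EPW67] and Gaussian copulas with nonnegative correlations [Pit82].

**Joint influence.** For independent confounders we always have $D_R(Z,U)\ge\sum_jD_R(U_j)$, so joint influence is at least what the separate influences suggest. Our main result bounds it from the other side. All proofs are in the appendix.

**Theorem 1.** *Suppose Assumption 1 holds.*

*(a) If $F$ is the logistic, normal or uniform distribution function, then*
$$
D_R(Z,U)\le \frac12\sum_{j=0}^m\chi_R(U_j).
$$
*No constant smaller than $\pi/8$ can replace $1/2$.*

*(b) If $F$ is any distribution function with a log-concave density, the same bound holds with $16$ in place of $1/2$.*

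*(c) If $F$ is the identity, then $D_R(Z,U)\le\sum_{j=0}^m D_R(U_j)$.*

Part (a) covers logit, probit and linear probability models. Part (b) adds the complementary log-log and log links. Part (c) is elementary and is included for continuous outcomes. The constants do not depend on the number of confounders, their distributions, the size of their effects, or the degree of overlap.

The proof compares the true model with an artificial one. We build a world in which the confounders are independent, each has its actual one-at-a-time association with $R$, and $R$ is still hard to predict. The link $F$ has a matching convex loss. The expected loss of an additive score depends on the response only through its one-at-a-time associations, and positive dependence can only raise it. So $R$ is at least as hard to predict in the true model as in the artificial one.

**No inflation.** Veitch and Zaveri expect that related confounders, such as race and wealth, should make benchmarking conservative. This holds in the following exact form.

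**Theorem 2.** *Let $R$ be binary. Suppose Assumption 1 holds with the logistic link, except that (2.2) holds given $(W,R)$, with $S^\perp$ formed from independent copies given $(W,R)$. Then*
$$
I(R;U\mid X)\le\sum_{j=1}^m I(R;U_j\mid W).
$$

The condition says that the confounders remain positively dependent within each level of $R$. In that case conditioning on the benchmark costs nothing.

**Failure modes.** Assumption 1 need only hold approximately. Let $\Psi(x)=\log(1+e^x)$, and let $\mathrm{KL}$ be the divergence between Bernoulli distributions.

**Theorem 3.** *Let $p=\mathbb E[R\mid X,U]\in[0,1]$ be arbitrary, and let $S=\sum_j a_j(W,U_j)$ be any additive score with conditionally integrable terms. Put*
$$
\delta=\mathbb E[\mathrm{KL}(p\,\|\,\mathrm{sig}(S))\mid W],\qquad \xi=\mathbb E[\Psi(S^\perp)-\Psi(S)\mid W].
$$
*Then*
$$
D_R(Z,U)\le\tfrac12\sum_{j=0}^m\chi_R(U_j)+\tfrac12\,\mathbb E(\delta+\xi)^+ .
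$$

The term $\delta$ measures *interaction* on the logit scale. The term $\xi$ measures *suppression*, the cancellation between negatively dependent contributions. Any violation of the bound in Theorem 1(a) must be paid for by these two terms.

## 3 Calibration using observed data

The quantity that drives the bias is the *hidden influence*
$$
D_R^{\mathrm{hid}}=\mathbb E\operatorname{var}\big(\mathbb E[R\mid X,U]\,\big|\,X\big)=D_R(Z,U)-D_R(Z). \tag{3.1}
$$
The expert supplies a number $k$, asserting that the separate influences of the unobserved confounders add up to at most $k$ times that of the benchmark. Both sides of this judgment condition on $W$ alone. For example, if there is one unobserved confounder and swapping it with $Z$ leaves the joint law unchanged, then $k=1$.

**Corollary 4.** *In each row below, $D_R^{\mathrm{hid}}\le M_R$. Sums run over $j=1,\dots,m$, and $\kappa=1/(2\eta(1-\eta))$.*

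| Model for $R$ | Judgment | $M_R$ |
|---|---|---|
| Theorem 1(a) | $\sum\chi_R(U_j)\le k\chi_R(Z)$ | $\frac{1+k}{2}\chi_R(Z)-D_R(Z)$ |
| Theorem 1(a), with $\mathbb E[R\mid W,U_j]\in[\eta,1-\eta]$ for all $j\ge0$ | $\sum D_R(U_j)\le kD_R(Z)$ | $(\kappa(1+k)-1)D_R(Z)$ |
| Theorem 1(c) | $\sum D_R(U_j)\le kD_R(Z)$ | $kD_R(Z)$ |
| Theorem 2 | $\sum I(R;U_j\mid W)\le kI(R;Z\mid W)$ | $\frac k2 I(R;Z\mid W)$ |

**The treatment axis.** The horizontal axis of an Austen plot is $\alpha=1-\mathbb Ev(\tilde g)/\mathbb Ev(g)$. The benchmark's dot is at $\alpha_Z=D_T(Z)/\mathbb Ev(\mathrm P(T=1\mid W))$. Since $\mathbb Ev(g)=\mathbb Ev(\mathrm P(T=1\mid W))-D_T(Z)$, the second row reads
$$
\alpha\le\big(\kappa(1+k)-1\big)\frac{\alpha_Z}{1-\alpha_Z}.
$$
The linear formula of [CH20] is this expression with $\kappa=1$. The whole price of nonlinearity is therefore the factor $\kappa$, which is about $2.4$ when $\eta=0.3$. Overlap is required only for one confounder at a time, and $\tilde g$ may come arbitrarily close to $0$ or $1$.

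**Bias.** Let $\tau(X,U)=\mathbb E[Y(1)-Y(0)\mid X,U]$. The overlap-weighted effect [LMZ18] is
$$
\theta=\mathbb E[v(\tilde g)\,\tau(X,U)]\,/\,\mathbb Ev(\tilde g).
$$
Put $C=\mathbb E\operatorname{cov}(T,Y\mid X)$ and $\nu=\mathbb Ev(g)$. An analysis that ignores $U$ reports $C/\nu$.

**Theorem 5.** *(a) If $T$ and $Y$ each satisfy a row of Corollary 4 and $M_T<\nu$, then*
$$
\theta=\frac{C-b}{\nu-d}\quad\text{for some } |b|\le\sqrt{M_TM_Y}\ \text{ and }\ 0\le d\le M_T .
$$
*In particular, $\theta$ has the sign of $C$ whenever $C^2>M_TM_Y$.*

*(b) If the effect is a constant $\tau$, and $T$ and $Y-\tau T$ each satisfy a row of Corollary 4, then*
$$
|C-\tau\nu|\le\sqrt{M_T\,M_{Y-\tau T}}.
$$

None of the influences here conditions on $T$. Given $k$ and $\eta$, every quantity in the bounds is a functional of the observed distribution. Part (a) allows heterogeneous effects. Part (b) places the additive model on the untreated outcome, and can be inverted to give a set of plausible values of $\tau$. The second and third rows need only predictions of each response from $W$ and from $X$. Appendix A treats the average treatment effect.

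**Many weak confounders.** Take $Z$ empty and suppose that $T$ and $Y$ satisfy Theorem 1(a). Then Theorem 1 gives a condition in the spirit of Cornfield et al. [Cor59]. If each confounder has $\chi_T\le a$ and $\chi_Y\le b$, explaining away the observed association requires
$$
m\ge 2|C|/\sqrt{ab} \tag{3.2}
$$
confounders.

## 4 Examples

The following examples show that the constants are nearly optimal and that both parts of Assumption 1 are needed. In all of them $W$ and $Z$ are empty.

**The constants.** Let the $U_j$ be independent random signs, and let
$$
p=\Phi\big(t(m^{-1/2}\textstyle\sum_jU_j-z)\big).
$$
By the mean value theorem and the central limit theorem, as $m\to\infty$,
$$
\sum_jD_R(U_j)\to t^2\big(\mathbb E\phi(t(N-z))\big)^2=\frac{t^2}{1+t^2}\,\phi\Big(\frac{tz}{\sqrt{1+t^2}}\Big)^2,
$$
where $N$ is standard normal. Each $\mathbb E[R\mid U_j]$ tends uniformly to $\lim\mathbb Ep$. Now let $t\to\infty$ and put $\mu=1-\Phi(z)$. Then
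$$
D_R(U)\to v(\mu),\qquad \sum_jD_R(U_j)\to\phi(z)^2,\qquad\sum_j\chi_R(U_j)\to\phi(z)^2/v(\mu).
$$

At $z=0$, the ratio of $D_R(U)$ to $\sum_j\chi_R(U_j)$ tends to $\pi/8$. This proves the last claim of Theorem 1(a). Drawing $T$ and $Y$ independently from $\mathrm{Bern}(p)$ shows that the $2$ in (3.2) cannot be raised above $8/\pi$.

As $z\to\infty$, we have $v(\mu)/\phi(z)^2\sim1/(2\mu\log(1/\mu))$. So the dependence of $\kappa$ on $\eta$ is correct up to a logarithm. Confining this mechanism to a rare stratum of $W$ scales all influences equally, so inflation can occur even when every dot is near the origin.

**Interaction.** Additivity cannot be weakened to monotonicity. Arrange $m=\ell2^\ell$ independent fair bits in blocks of size $\ell$, and let $f$ indicate that some block is all ones. This is the tribes function of [BL85]. Put $p=(1+2f)/4$.

Since $\mathrm P(f=0)\to1/e$ as $\ell\to\infty$, the joint influence tends to $v(1/e)/4>0$. A single bit changes $\mathbb E[f\mid U_j]$ by at most $2^{1-\ell}$, so
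$$
\sum_j\chi_R(U_j)=O(\ell2^{-\ell})\to0 .
$$
Draw $T$ and $Y$ independently from $\mathrm{Bern}(p)$. The result is a fixed spurious association, produced by independent monotone confounders whose dots *sum* to nearly zero.

**Suppression.** Let $U_1,U_2$ be standard normal with correlation $-1+\varepsilon$, and let $p=\Phi((U_1+U_2)/\sqrt{2\varepsilon})$. This is an additive probit model with $D_R(U)=1/12$. However, $\mathbb E[R\mid U_j]=\Phi(cU_j)$ with $c^2=\varepsilon/(4-\varepsilon)$. Since $1/v(\Phi(x))=O(e^{x^2})$, each $\chi_R(U_j)$ is $O(\varepsilon)$.

## 5 Related Work

Comparison with observed covariates goes back to Imbens [Imb03], and was extended to arbitrary prediction methods in [VZ20]. Formal benchmarks for linear models are developed in [CH20, DMP22] and, under proportional selection, in [AET05, Ost19].

Chernozhukov et al. [CCN+21] bound omitted variable bias nonparametrically in terms of hidden influences, and our last step is a Cauchy–Schwarz bound of their type. Thams and Lundborg [TL26] use the version that does not condition on the treatment. The benchmarks of [CCN+21, MBK24, WSCC26] take as their *input* a comparison between $U$ given $X$ and $Z$ given $W$. Likewise, the bounding factor of Ding and VanderWeele [DV16] takes the joint strength of all confounders as its input. Theorem 1 derives an input of this kind from one-at-a-time comparisons with a common conditioning set. To our knowledge, it is the first such derivation for logit or probit models with arbitrary confounder distributions.

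The closest mathematical result is due to Gotsman and Linial [GL94]. They show that a threshold function of independent random signs has at least half its Fourier weight in degrees zero and one; see [FW26] for recent work on the constant. Theorem 1 allows arbitrary distributions, positive dependence and smooth links. It also stays linear as the influences tend to zero, which is what benchmarking requires.

Step 1 of Lemma 6 adapts the spectral argument of Latała and Oleszkiewicz [LO94] for the Khintchine inequality. The existence of independent signals with prescribed posteriors is studied by He, Sandomirskiy and Tamuz [HST21]. They, and Tosh et al. [Tos21], bound the sum of separate influences by the joint influence, which is the opposite direction to ours. For the logistic link, the convexity used in Appendix B.3 is a known comparison of entropy with the Bhattacharyya parameter [GLM13].

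## 6 Limitations and Future Directions

The expert must still bound the total of the separate influences, and must judge interaction and suppression to be small. Neither judgment can be checked from the data, and Section 4 shows that the second cannot be dropped.

**Constants.** We have not determined the best constant in $[\pi/8,1/2]$. The bound is attained up to $4/\pi$ when the confounders nearly determine a balanced response. For a rare response with weak confounding it can be quite conservative, and Theorem 2 is preferable when it applies. We do not know whether $I(R;Z,U\mid W)$ is bounded by an absolute constant times $\sum_jI(R;U_j\mid W)$ under Assumption 1 with the logistic link.

**Inference.** Our results concern population quantities. In applications, $C$, $\nu$ and the benchmark influences must be estimated, and their sampling error must be accounted for, as in [CCN+21, MBK24].

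## 7 Societal Consequences

These results state what must be believed for a familiar argument from benchmarks to be valid, which should make that argument easier to scrutinize. The guarantee could mislead if quoted without its conditions. Clinical or administrative rules that combine several unrecorded criteria can resemble the interaction example, and small dots are then no evidence of small bias.

## A Average Treatment Effect

Let $q_t=\mathbb E[Y(t)\mid X,U]$, and suppose $g\in[\eta,1-\eta]$. We have
$$
\mathbb E[Y\mid T=1,X]=\frac{\mathbb E[\tilde gq_1\mid X]}{g},\qquad \mathbb E[Y\mid T=0,X]=\frac{\mathbb E[(1-\tilde g)q_0\mid X]}{1-g}.
$$
The estimand adjusted for $X$ alone therefore exceeds the average treatment effect by
$$
\mathbb E\Big[\frac{\operatorname{cov}(\tilde g,q_1\mid X)}{g}+\frac{\operatorname{cov}(\tilde g,q_0\mid X)}{1-g}\Big].
$$
By Cauchy–Schwarz, the absolute value of this is at most
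$$
\eta^{-1}\sqrt{D_T^{\mathrm{hid}}}\Big(\sqrt{D^{\mathrm{hid}}_{Y(0)}}+\sqrt{D^{\mathrm{hid}}_{Y(1)}}\Big).
$$
Theorem 1 bounds each hidden influence when the corresponding response satisfies Assumption 1. Influences on $Y(t)$ are not identified, so here they must come from outside knowledge.

## B Proofs

In B.1–B.4 we fix a value of $W$ and work under the conditional law. The stated results follow by averaging over $W$.

For a random variable $\gamma\in[0,1]$ with independent copy $\gamma'$, write $\chi(\gamma)=\frac12\mathbb E\,c(\gamma,\gamma')$, where
$$
c(p,q)=\max\Big\{\frac{(p-q)^2}{v(p)},\frac{(p-q)^2}{v(q)}\Big\}.
$$
The function $c$ is convex on $(0,1)^2$, because $x^2/y$ is convex and decreasing in $y>0$ and $v$ is concave.

### B.1 The artificial model

**Lemma 6.** *Let $V_0,\dots,V_m$ be independent and finitely valued. Let $\gamma_j=\gamma_j(V_j)\in(0,1)$ have common mean $\mu$, and suppose that $\chi:=\sum_j\chi(\gamma_j)<2v(\mu)$. Then there is a function $h=h(V_0,\dots,V_m)\in(0,1)$ such that*
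$$
\mathbb E[h\mid V_j]=\gamma_j\ \text{ for all }j,\qquad \big(\mathbb E\sqrt{v(h)}\big)^2\ge v(\mu)-\chi/2 .
$$

*Proof.* Discard values of probability zero. Let $\psi(x)=(x+\sqrt{1+x^2})/2$. Then $\psi''>0$, the derivative $\psi'$ maps $\mathbb R$ onto $(0,1)$, and direct calculation gives
$$
\psi(x)-\psi(-x)=x,\qquad\psi(x)\psi(-x)=\tfrac14,\qquad\psi(x)-x\psi'(x)=\sqrt{v(\psi'(x))}. \tag{B.1}
$$
We look for $h=\psi'(S)$ with $S=\sum_jA_j$, where $A_j$ is a function of $V_j$. Steps 1–3 assume that such an $h$ has the required conditional means, and bound it. Step 4 shows that it exists. Put
$$
f^\pm=\psi(\pm S),\qquad B=\mathbb E\sqrt{v(h)},\qquad \rho=2\sqrt{\mathbb Ef^+\,\mathbb Ef^-},\qquad J=\operatorname{cov}(h,S),
$$
$$
L=-\sum_j\operatorname{cov}\big(\mathbb E[f^+\mid V_j],\,\mathbb E[f^-\mid V_j]\big).
$$
Since $f^+f^-=1/4$, we have $\operatorname{cov}(f^+,f^-)=(1-\rho^2)/4$, and $\rho\ge1$ by Cauchy–Schwarz.

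*Step 1: $L\le(\rho^2-1)/2$.* Take the Hoeffding decompositions $f^\pm=\sum_Ef^\pm_E$, indexed by $E\subseteq\{0,\dots,m\}$. Since $f^+-f^-=S$ is additive, $f^+_E=f^-_E$ whenever $|E|\ge2$. With $N=\sum_{|E|\ge2}\mathbb E(f^+_E)^2$, we get
$$
\operatorname{cov}(f^+,f^-)=-L+N .
$$
Given all coordinates except $V_j$, the function $f^+$ increases in $A_j$ and $f^-$ decreases in $A_j$. Their conditional covariance is therefore nonpositive, and
$$
0\ge\sum_j\mathbb E\operatorname{cov}(f^+,f^-\mid V_{-j})=\sum_E|E|\,\mathbb E[f^+_Ef^-_E]\ge-L+2N .
$$
Thus $N\le L/2$, and so $L\le-2\operatorname{cov}(f^+,f^-)=(\rho^2-1)/2$.

*Step 2: $J^2\le\chi L$.* Let $G_j(a)=\mathbb E\psi'(a+\sum_{i\ne j}A_i)$. This function is increasing, and $\gamma_j=G_j(A_j)$. Viewed as functions of $A_j$, the conditional means $\mathbb E[f^+\mid V_j]$ and $\mathbb E[f^-\mid V_j]$ have derivatives $G_j$ and $-(1-G_j)$.

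Take an independent copy $V_j'$, and let $\bar G_j$ be the average of $G_j$ between $A_j$ and $A_j'$. Then $L=\sum_jL_j$, where
$$
L_j=\tfrac12\,\mathbb E\big[v(\bar G_j)(A_j-A_j')^2\big].
$$
Since $\bar G_j$ lies between $\gamma_j$ and $\gamma_j'$, concavity gives $v(\bar G_j)\ge\min\{v(\gamma_j),v(\gamma_j')\}$. By Cauchy–Schwarz,
$$
0\le\operatorname{cov}(\gamma_j,A_j)=\tfrac12\mathbb E[(\gamma_j-\gamma_j')(A_j-A_j')]\le\sqrt{\chi(\gamma_j)L_j}.
$$
Now use $J=\sum_j\operatorname{cov}(\gamma_j,A_j)$ and apply Cauchy–Schwarz to the sum.

*Step 3: the bound on $B$.* Write $v=v(\mu)$. By (B.1), $\mathbb E[hS]=\mathbb Ef^+-B$ and $\mathbb ES=\mathbb Ef^+-\mathbb Ef^-$. Hence
$$
J=(1-\mu)\mathbb Ef^++\mu\,\mathbb Ef^--B\ \ge\ \rho\sqrt v-B\ \ge\ 0. \tag{B.2}
$$
The first inequality is AM–GM. The second holds because $\rho\ge1$ and, by Jensen, $B\le\sqrt v$. Steps 1 and 2 now give
$$
(\rho\sqrt v-B)^2\le J^2\le\tfrac\chi2(\rho^2-1). \tag{B.3}
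$$
We also have the identity
$$
(\rho\sqrt v-B)^2=(v-B^2)(\rho^2-1)+(\sqrt v-\rho B)^2 .
$$
If $\rho>1$, it follows that $v-B^2\le\chi/2$. If $\rho=1$, then (B.3) gives $B^2=v$, and the same bound holds.

*Step 4: existence.* Let $\mathcal A$ be the finite-dimensional space of additive functions, with the $L^2$ inner product, and let $\Pi$ be the orthogonal projection onto it. For $t\in[0,1]$, put $\gamma_j^t=\mu+t(\gamma_j-\mu)$. By independence, $\psi'(S)$ has conditional means $\gamma_j^t$ exactly when
$$
\Pi\psi'(S)=\mu+t\textstyle\sum_j(\gamma_j-\mu). \tag{B.4}
$$
Let $\mathcal T$ be the set of $t\in[0,1]$ for which (B.4) has a solution in $\mathcal A$. It contains $0$, by taking $S$ constant.

The map $S\mapsto\Pi\psi'(S)$ is the gradient of $S\mapsto\mathbb E\psi(S)$ on $\mathcal A$, whose Hessian is positive definite. By the inverse function theorem, $\mathcal T$ is open in $[0,1]$.

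Convexity of $c$ gives $\sum_j\chi(\gamma_j^t)\le\chi$. So (B.3) holds, with the same $\chi$, for a solution at any $t\in\mathcal T$. It yields
$$
\rho\big(\sqrt v-\sqrt{\chi/2}\big)\le B\le\tfrac12 .
$$
Because $\chi<2v$, this bounds $\rho$ uniformly in $t$. Then (B.3) bounds $J$, and the equality in (B.2) bounds $\mathbb Ef^+$ and $\mathbb Ef^-$. Since $|S|\le f^++f^-$, all the solutions lie in a bounded subset of $\mathcal A$. By compactness, $\mathcal T$ is closed. Hence $\mathcal T=[0,1]$. ∎

### B.2 A lower bound on the loss of additive scores

For a distribution function $F$ with a log-concave density, define
$$
\Psi(x)=\int_{-\infty}^xF(u)\,du,\qquad H(p)=\inf_x\{\Psi(x)-px\}.
$$
The function $\Psi$ is convex and Lipschitz. The function $H$ is concave and continuous on $[0,1]$, with $H'=-F^{-1}$ on $(0,1)$. When $p=F(x)$, the infimum is attained at $x$. For the logistic link, $\Psi(x)=\log(1+e^x)$ and $H$ is the binary entropy.

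**Lemma 7.** *Let $\gamma_j=\gamma_j(U_j)\in[0,1]$ have common mean $\mu$, with $\chi:=\sum_j\chi(\gamma_j)<2v(\mu)$. Let $\mathcal H$ be the class of $(0,1)$-valued random variables $h$ with mean $\mu$ and $(\mathbb E\sqrt{v(h)})^2\ge v(\mu)-\chi/2$. Then for all integrable $A_j=a_j(U_j)$,*
$$
\mathbb E\Psi(S^\perp)-\sum_j\mathbb E[\gamma_jA_j]\ge\inf_{h\in\mathcal H}\mathbb EH(h).
$$

*Proof.* The hypothesis forces $\mu\in(0,1)$. Since $\chi(\gamma_j)$ is finite, $\gamma_j\in(0,1)$ almost surely. The left side depends only on the marginal laws of the $U_j$, so we may take them to be independent.

For each $j$, choose increasing finite $\sigma$-fields $\mathcal G_{j,n}$ that generate $\sigma(A_j)$, and put $\gamma_{j,n}=\mathbb E[\gamma_j\mid\mathcal G_{j,n}]$. By Jensen's inequality for $c$, we have $\chi(\gamma_{j,n})\le\chi(\gamma_j)$. Apply Lemma 6 to the labels of the atoms of $\mathcal G_{0,n},\dots,\mathcal G_{m,n}$. This gives $h_n\in\mathcal H$, and independence implies $\mathbb E[h_n\mid U_j]=\gamma_{j,n}$.

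By the definition of $H$, we have $\Psi(S^\perp)\ge h_nS^\perp+H(h_n)$. Taking expectations,
$$
\mathbb E\Psi(S^\perp)-\sum_j\mathbb E[\gamma_{j,n}A_j]\ge\mathbb EH(h_n).
$$
Martingale convergence and dominated convergence give $\mathbb E[\gamma_{j,n}A_j]\to\mathbb E[\gamma_jA_j]$. ∎

### B.3 Proof of Theorem 1

Let $p=F(S)$, $\mu=\mathbb Ep$, $\gamma_j=\mathbb E[p\mid U_j]$ and, in (a) and (b), $\chi=\sum_j\chi(\gamma_j)$. We must bound $\operatorname{var}(p)$.

In (a) and (b), $\operatorname{var}(p)=v(\mu)-\mathbb Ev(p)\le v(\mu)$. So there is nothing to prove unless $\chi<2v(\mu)$. In that case, (2.2) and Lemma 7 give
$$
\mathbb EH(p)=\mathbb E\Psi(S)-\mathbb E[pS]\ge\mathbb E\Psi(S^\perp)-\sum_j\mathbb E[\gamma_jA_j]\ge\inf_{h\in\mathcal H}\mathbb EH(h). \tag{B.5}
$$

**Part (a).** Location and scale can be absorbed into $S$, so take $F$ symmetric about $0$, and uniform on $[-1,1]$ in the uniform case. Then $H(p)=K(v(p))$ for a continuous function $K$ on $[0,1/4]$. We claim that

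- $K$ is strictly increasing and concave;
- $b\mapsto K(b^2)$ is convex.

Given the claim, two applications of Jensen's inequality show that
$$
K(\mathbb Ev(p))\ge\mathbb EH(p),\qquad \mathbb EH(h)\ge K\big((\mathbb E\sqrt{v(h)})^2\big)\ge K\big(v(\mu)-\chi/2\big) \tag{B.6}
$$
for all $h\in\mathcal H$. With (B.5), this yields $\mathbb Ev(p)\ge v(\mu)-\chi/2$. That is, $\operatorname{var}(p)\le\chi/2$.

To prove the claim, parametrize by $x>0$ with $F(x)<1$. Put $y=2F(x)-1$ and $b=\sqrt{v(F(x))}$, and note that $b$ decreases in $x$. From $H'=-F^{-1}$ we obtain
$$
K'(b^2)=\frac xy,\qquad \frac{d}{db}K(b^2)=\frac{2bx}{y}=\frac{x}{\sinh\big(\frac12\operatorname{logit}F(x)\big)}. \tag{B.7}
$$
The first expression is positive. It is nondecreasing in $x$ because $F$ is concave on $[0,\infty)$. So $K$ is strictly increasing and concave.

The second expression is nonincreasing in $x$ provided that $\operatorname{logit}F$ is convex for $x\ge0$, since its denominator is then convex and vanishes at $0$. For the logistic link, $\operatorname{logit}F(x)=x$. For the uniform link, $\operatorname{logit}F(x)=2\operatorname{artanh}x$. Both are convex.

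For the normal link, $(\operatorname{logit}\Phi)''$ has the sign of $q=\phi(2\Phi-1)-x\Phi(1-\Phi)$. We compute
$$
q'=2\phi^2-\Phi(1-\Phi),\qquad q''=\phi r,\qquad r=2\Phi-1-4x\phi,\qquad r'=(4x^2-2)\phi .
$$
Since $r(0)=0$ and $r(\infty)=1$, the function $r$ is first negative and then positive on $(0,\infty)$. Since $q'(0)=1/\pi-1/4>0$ and $q'(\infty)=0$, the function $q'$ is first positive and then negative. Finally, $q(0)=q(\infty)=0$, so $q\ge0$. This proves the claim. The lower bound $\pi/8$ was shown in Section 4.

**Part (b).** Let $\iota=F'\circ F^{-1}$. This function is positive on $(0,1)$, and it is concave because $\iota'=(\log F')'\circ F^{-1}$ is nonincreasing. Therefore
$$
\frac{\iota(u')}{\iota(u)}\le\max\Big\{\frac{u'}u,\frac{1-u'}{1-u}\Big\}. \tag{B.8}
$$
Since $H''=-1/\iota$, Taylor's formula gives, for $a\in[0,1]$,
$$
H(\mu)+H'(\mu)(a-\mu)-H(a)=(a-\mu)^2\beta(a),\qquad \beta(a)=\int_0^1\frac{(1-s)\,ds}{\iota(\mu+s(a-\mu))}.
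$$
Log-concave densities are bounded, so $\beta_*=\inf\beta>0$.

Let $\omega(a)=a(1-\mu)+\mu(1-a)$. We first show that $\omega(a)\beta(a)\le8\beta_*$ for all $a$. Fix $a,a'\in[0,1]$ and $s\in(0,1)$, and put
$$
u=\mu+s(a-\mu),\qquad u'=\mu+\tfrac s2(a'-\mu).
$$
If $a\le\mu$, then $\omega(a)\le2\mu$ and $u\ge(1-s)\mu$. If $a>\mu$, then $\omega(a)\le2a$ and $u\ge a((1-s)\mu+s)\ge au'$. In both cases $\omega(a)u'/u\le2/(1-s)$. Reflecting the interval $[0,1]$ gives the same bound for $\omega(a)(1-u')/(1-u)$. By (B.8),
$$
\omega(a)\beta(a)\le2\int_0^1\frac{ds}{\iota(\mu+\frac s2(a'-\mu))}=4\int_0^{1/2}\frac{ds}{\iota(\mu+s(a'-\mu))}\le8\beta(a').
$$
Take the infimum over $a'$.

Next let $h\in\mathcal H$, with independent copy $h'$. Then
$$
\frac\chi2\ge\frac12\mathbb E\Big(\sqrt{h(1-h')}-\sqrt{h'(1-h)}\Big)^2\ge\frac14\mathbb E\frac{(h-h')^2}{h(1-h')+h'(1-h)}\ge\frac14\mathbb E\frac{(h-\mu)^2}{\omega(h)}.
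$$
The first step holds because the second expression equals $v(\mu)-(\mathbb E\sqrt{v(h)})^2$. The second step uses $(\sqrt x+\sqrt y)^2\le2(x+y)$. The third is Jensen's inequality in $h'$.

Combining the two bounds, $\mathbb E[(h-\mu)^2\beta(h)]\le16\beta_*\chi$. Since $p$ and $h$ both have mean $\mu$, (B.5) gives
$$
\beta_*\operatorname{var}(p)\le\mathbb E[(p-\mu)^2\beta(p)]\le\sup_{h\in\mathcal H}\mathbb E[(h-\mu)^2\beta(h)]\le16\beta_*\chi .
$$

**Part (c).** Condition (2.2) with $\varphi(x)=x^2$ gives $\sum_j\operatorname{var}(A_j)\le\operatorname{var}(S)$. Hence
$$
\operatorname{var}(S)=\sum_j\operatorname{cov}(\gamma_j,A_j)\le\Big(\sum_j\operatorname{var}(\gamma_j)\Big)^{1/2}\operatorname{var}(S)^{1/2},
$$
and the result follows. ∎

### B.4 Proofs of Theorems 2 and 3

*Theorem 2.* Let $P^*$ be the law under which $R$ has its actual distribution and, given $R$, the variables $U_0,\dots,U_m$ are independent with their actual conditional laws. Then $\mathbb E^*[RS]=\mathbb E[RS]$, and the hypothesis gives $\mathbb E^*\Psi(S)\le\mathbb E\Psi(S)$.

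The expression $\Psi(S)-RS$ is the log loss of the prediction $\mathrm{sig}(S)$. Under the true law, its mean equals the conditional entropy of $R$ given $(Z,U)$. Under $P^*$, its mean is at least the corresponding conditional entropy. Therefore
$$
I(R;Z,U)\le I^*(R;Z,U)\le\sum_{j=0}^mI(R;U_j).
$$
The second inequality is subadditivity of mutual information for conditionally independent observations. Subtract $I(R;Z)$ and use the chain rule. ∎

*Theorem 3.* Use the logistic link, and define $\mu$, $\gamma_j$ and $\chi$ from $p$ as in B.3. We may again assume $\chi<2v(\mu)$. The identity $\Psi(S)-pS=H(p)+\mathrm{KL}(p\,\|\,\mathrm{sig}(S))$, together with Lemma 7 and (B.6), gives
$$
K(\mathbb Ev(p))\ge\mathbb EH(p)=\mathbb E\Psi(S^\perp)-\mathbb E[pS]-\delta-\xi\ge K\big(v(\mu)-\chi/2\big)-\delta-\xi .
$$
By (B.7), $K'=x/\tanh(x/2)\ge2$. Hence $\mathbb Ev(p)\ge v(\mu)-\chi/2-(\delta+\xi)^+/2$, which is the claim. ∎

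### B.5 Remaining statements

*Association implies (2.2).* For integrable $A$ and $A'$,
$$
\mathbb E(A+A'-t)^+=\int\mathrm P(A>s,\ A'>t-s)\,ds .
$$
Take $A=A_0+\dots+A_{j-1}$ and $A'=A_j$. By association, replacing $A_j$ with an independent copy does not increase the integrand. It also preserves the mean, so the sum decreases in convex order. Convex order is preserved by adding an independent variable, so induction on $j$ gives (2.2). ∎

*Corollary 4.* The first three rows follow from Theorem 1 and (3.1), using (2.1) for the second. The last row follows from Theorem 2 and Pinsker's inequality, which gives $2D_R^{\mathrm{hid}}\le I(R;U\mid X)$. ∎

*Theorem 5.* Unconfoundedness gives $\operatorname{cov}(T,Y\mid X,U)=v(\tilde g)\tau(X,U)$. For any constant $t$, the law of total covariance then yields
$$
(\theta-t)\,\mathbb Ev(\tilde g)=C-t\nu-\mathbb E\operatorname{cov}\big(\tilde g,\ \mathbb E[Y-tT\mid X,U]\ \big|\ X\big).
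$$
By Cauchy–Schwarz, the last term has absolute value at most $\big(D_T^{\mathrm{hid}}D_{Y-tT}^{\mathrm{hid}}\big)^{1/2}$. Also $\mathbb Ev(\tilde g)=\nu-D_T^{\mathrm{hid}}$. Apply Corollary 4, with $t=0$ for (a) and $t=\tau$ for (b). ∎
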